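# Chaos Bounds for Metric Instabilities and Photon Spheres in $f(R)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black hole in $f(R)$ gravity can carry two Lyapunov exponents, one for its photon sphere and one for the instability of the metric itself. We compare both with the Maldacena–Shenker–Stanford (MSS) value $\kappa=2\pi T$ for static spherical vacuum solutions. We factorize the coupled gravity–scalaron perturbation equations for arbitrary $f$ and every multipole. It follows that, if the scalar curvature is strictly monotone, every unstable mode grows more slowly than $e^{\kappa t}$, and this constant is optimal. With $N$ turning points, at most $N$ modes per harmonic reach or exceed the bound. The photon-sphere exponent always obeys it. For Schwarzschild–de Sitter black holes we find exactly which models violate it, and none with $f_{RR}>0$ does. Finally, in the full nonlinear theory, homogeneous antievaporation cannot make photon orbits diverge double exponentially, whereas an explicit evaporating solution does.

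## 1. Introduction

Light can circle a black hole, but only unstably. A ray displaced from the photon sphere departs as $e^{\lambda_Ct}$, and this exponent governs both the rings around the shadow and the damping of high-frequency ringdown. For thermal quantum systems, MSS bound the growth of out-of-time-order correlators by $e^{2\pi Tt}$ [1]. For a black hole, $2\pi T$ is the surface gravity $\kappa$, and probes held near the horizon have exactly this exponent [2]. Classical orbits need not obey the bound in general [3]. Under energy conditions, $\lambda_C$ has been bounded by quantities evaluated on the photon sphere [4,5], and it has been identified with the temperature induced on a probe string [6].

In $f(R)$ gravity the background may itself be unstable, as the Nariai solution shows [7,8]. Addazi, Capozziello and Odintsov [9] regarded the growth rate $\lambda_g$ of this instability as a second Lyapunov exponent. Using linear theory near the Nariai limit, they argued that the MSS bound is violated and that orbits separate as

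$$\exp\big(\lambda_0\,t\,e^{\lambda_gt}\big).\tag{1}$$

Less is known about $\lambda_g$ than about $\lambda_C$. It has been computed numerically for tachyonic fields on Schwarzschild–de Sitter space [10] and for particular hairy black holes [11]. Hod proposed the limit $1/(4r_+)$ on thermodynamic grounds, assuming the weak energy condition [12]. Master equations for an arbitrary scalar potential were obtained in [13], together with odd-parity stability. We know of no earlier model-independent theorem bounding the even-parity growth rates by the temperature.

In this paper we prove such a theorem (Theorem 2), with full backreaction and for all multipoles. We also replace the violation criterion of [9] by an exact one (Theorem 1), prove $\lambda_C<\kappa$ (Theorem 3), and test (1) nonlinearly (Theorem 4).

To indicate the mechanism, we shall find a function $Q$ that decreases outwards and satisfies

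$$Q(\text{horizon})=\kappa^2,\qquad Q(\text{photon sphere})=\lambda_C^2 .$$

The even-parity perturbation operator turns out to be a perfect square, plus the centrifugal barrier, minus $Q$. The monotonicity of one function therefore controls both exponents.

All exponents below are classical, and we make no statement about quantum correlators. We set $G=c=\hbar=k_B=1$.

## 2. Metric instabilities in $f(R)$ gravity

We consider vacuum solutions of the action $\frac1{16\pi}\int\sqrt{-g}\,f(R)$. We assume that $f$ is smooth, with $F\equiv f_R>0$ and $f_{RR}\ne0$ at the curvatures that occur. The metric $\tilde g=Fg$ and the scalaron $\phi=\frac{\sqrt3}2\ln F$ then satisfy the equivalent equations

$$\tilde R_{\mu\nu}=2\partial_\mu\phi\,\partial_\nu\phi+2V\tilde g_{\mu\nu},\qquad \tilde\Box\phi=V_\phi,\tag{2}$$

where

$$V=\frac{RF-f}{4F^2},\qquad R=F\,(8V+2\sqrt3\,V_\phi).\tag{3}$$

Null geodesics, surface gravities and growth rates are the same in both frames. The bounds in Theorems 2 and 3 hold for every smooth $V$, so they also cover scalar-tensor theories with this Einstein frame.

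A static spherical solution has the form

$$d\tilde s^2=-A\,dt^2+\frac{d\rho^2}{A}+r(\rho)^2d\Omega^2 .$$

A prime denotes $d/d\rho$, and $dx=d\rho/A$ defines the tortoise coordinate. By a *black hole* we mean a region $\rho_+<\rho<\rho_\Lambda$ with $A>0$ and a regular nondegenerate horizon of surface gravity $\kappa$ at $\rho_+$. Either $\rho_\Lambda=\infty$, or $\rho_\Lambda$ is a regular nondegenerate cosmological horizon of surface gravity $\kappa_\Lambda$. We require $r'>0$, including at the horizons. This is automatic if the solution extends to $r=\infty$, because $r''\le0$ by (7) below.

Perturbations proportional to $e^{\sigma t}Y_{\ell m}$ will obey

$$\mathcal H\psi\equiv-\psi_{xx}+U\psi=-\sigma^2\psi,\tag{4}$$

with $U$ a real symmetric matrix. A *growing mode* is an eigenfunction with $\operatorname{Re}\sigma>0$ of the Friedrichs extension of $\mathcal H$ in $L^2(dx)$, so $\sigma$ is real. This imposes the usual ingoing and outgoing conditions, or the Dirichlet condition at an anti-de Sitter boundary. We write $\lambda_g$ for the largest radial growth rate.

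Our tool is the following form of the $S$-deformation method [14,15].

**Lemma 1.** *Let $U$ be smooth and equal to $S_x+S^2-G\mathbb 1$. Suppose that $G<k^2$ is a smooth function, and that $S$ is real, symmetric and smooth except for $N$ simple poles of $S_{11}$.*

*(a) There are at most $N$ independent growing modes with $\sigma\ge k$.*

*(b) Suppose that $S=w_x/w$ is a scalar, where $w\in L^2(\mathbb R)$ has no zeros, that $G>0$, and that $U\to0$ at both ends. Then there is a mode with $\sigma^2\ge\int Gw^2dx\big/\int w^2dx$.*

*Proof.* Let $\psi$ be smooth and compactly supported, with $\psi_1=0$ at the poles. Then $\psi^\dagger S\psi$ tends to zero there, and integration by parts gives

$$\langle\psi,(\mathcal H+k^2)\psi\rangle=\int\Big(|\psi_x-S\psi|^2+(k^2-G)|\psi|^2\Big)dx.\tag{5}$$

Since $U$ is bounded near the poles, a partition of unity shows that $\mathcal H$ is bounded below.

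Given $N+1$ independent modes with $\sigma\geq k$, some nonzero combination $\psi$ has $\psi_1=0$ at every pole and $\langle\psi,(\mathcal H+k^2)\psi\rangle\le0$. Approximate it in the form norm by compactly supported functions that equal $\psi$ near the poles. By (5) and Fatou's lemma, the same quantity is at least $\int(k^2-G)|\psi|^2dx>0$. This contradiction proves (a).

For (b), take $\psi=\chi w$, where the cutoff $\chi$ tends to $1$ with bounded derivative. Then $\langle\psi,\mathcal H\psi\rangle=\int(\chi_x^2-G\chi^2)w^2dx\to-\int Gw^2dx$. The essential spectrum is $[0,\infty)$, so the variational principle gives the eigenvalue. ∎

We begin with the setting of [9], namely constant curvature $R=4\Lambda>0$ and $A=1-2M/r-\Lambda r^2/3$. The linearized trace equation is

$$(\Box+\Lambda m^2)\,\delta R=0,\qquad m^2=\frac43-\frac2{3\alpha},\qquad\alpha=\frac{2\Lambda f_{RR}}{f_R}.\tag{6}$$

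Each solution gives the metric perturbation $-(f_{RR}/f_R)\,\delta R\,g_{\mu\nu}$. The remaining perturbations are those of general relativity, which has no growing modes on this background [14].

**Theorem 1.** *If $m^2\le0$, there is no growing mode. If $m^2>0$, put $\nu=\frac12(\sqrt{1+4m^2}-1)$. For every mass $0<M<1/(3\sqrt\Lambda)$, the fastest mode is radial and*

$$\nu\kappa_\Lambda<\lambda_g<\nu\kappa .$$

*A model has Schwarzschild–de Sitter black holes with $\lambda_g>\kappa$ if and only if $-1<\alpha<0$. If $f_{RR}>0$, every growth rate is smaller than $\frac12(\sqrt{19/3}-1)\kappa\approx0.758\,\kappa$.*

*Proof.* Put $L=\ell(\ell+1)$. The variable $r\,\delta R$ obeys (4) with $U=r_{xx}/r+A(L/r^2-\Lambda m^2)$, which increases with $\ell$. For $m^2\le0$, the choice $S=r_x/r$ shows that $\mathcal H\ge0$.

For $m^2>0$, take $w=rA^{\nu/2}$. Using $(r^2A')'=-2\Lambda r^2$ and $\nu(\nu+1)=m^2$, we find

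$$U=\frac{w_{xx}}w+\frac{LA}{r^2}-\nu^2P,\qquad P=\frac{A'^2}4+\Lambda A,\qquad P'=-\frac{A'^2}r .$$

Thus $P$ decreases strictly from $\kappa^2$ to $\kappa_\Lambda^2$, and Lemma 1 gives both inequalities. In the Nariai limit $\kappa_\Lambda/\kappa\to1$, so $\sup_M\lambda_g/\kappa=\nu$. Now $\nu>1$ means $m^2>2$, that is, $-1<\alpha<0$. For $\alpha>0$ we have $m^2<4/3$, which gives the last claim. ∎

The number $\nu$ is the exponent $\lambda_{g+}$ of [9]. The criterion $m^2>2\pi T$ proposed there compares a rate in units of $\sqrt\Lambda$ with a temperature in Planck units. In common units the criterion is $m^2>2$.

### 2.1 The polynomial model

For $f=R+\gamma R^k$ with $k>2$ and $\gamma>0$, the de Sitter point has $\alpha=k/4$ and $m^2=4(k-2)/(3k)$. All its black holes are unstable, and all obey the bound. For $k=3$ we obtain $\kappa_\Lambda/3<\lambda_g<\kappa/3$.

### 2.2 The exponential and Hu–Sawicki models

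The values $\alpha\simeq0.09$ and $\alpha\simeq0.02$ quoted in [9] give $m^2<0$. There is no growing mode for any black hole mass.

## 3. Scalaron hair and the Maldacena–Shenker–Stanford bound

We now let the curvature vary. Put $B=A/r^2$ and $s=r'/r$. The Einstein equations (2) become [16]

$$r''=-r\phi'^2,\qquad(r^4B')'=-2,\qquad(r^2A')'=-4r^2V.\tag{7}$$

Wherever $\phi'\ne0$ they imply the scalar equation $(r^2A\phi')'=r^2V_\phi$. They also give

$$A's+As^2-A\phi'^2=r^{-2}-2V.\tag{8}$$

Integrating the second equation in (7), we define

$$n\equiv r^4B'=2(\rho_C-\rho),\qquad Q\equiv B+\frac{n^2}{4r^4}.\tag{9}$$

At a horizon $n=r^2A'$, so $\rho_+<\rho_C<\rho_\Lambda$. Direct differentiation gives

$$Q'=-\frac{sn^2}{r^4},\qquad Q(\rho_+)=\kappa^2,\qquad Q(\rho_\Lambda)=\kappa_\Lambda^2,\tag{10}$$

where the last equality applies if there is a cosmological horizon. Hence $Q$ is strictly decreasing.

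For the multipole $\ell$, put

$$D=L+sn,\qquad j=\sqrt{L(L-2)},\qquad w_0=r\sqrt A\,\phi' .$$

Concavity of $r$ gives $2+sn=2[r+r'(\rho_C-\rho)]/r\ge2r(\rho_C)/r$. Therefore $D>0$ for $\ell\ge1$.

**Proposition 1 (factorization).** *If $\phi$ is not constant, the even-parity perturbations modulo gauge obey (4) with the smooth potential*

$$U=S_x+S^2+(LB-Q)\mathbb 1 .\tag{11}$$

*For $\ell\ge2$,*

$$S=A\begin{pmatrix}\dfrac{w_0'}{w_0}+\dfrac{n\phi'^2}D&-\dfrac{j\phi'}D\\[3mm]-\dfrac{j\phi'}D&\dfrac{B'}{2B}+\dfrac{s(sn+2)}D\end{pmatrix}.\tag{12}$$

*For $\ell=1$ there is one component and $S$ is the upper left entry. For $\ell=0$ there is one component and $S=w_x/w$, with $w=w_0/r'$.*

The proof is in Appendix A. The appearance of $\phi'$ in $w_0$ is the familiar translation-mode argument for kinks and bounces. The new point is that gravity, including its coupling to the scalaron, leaves the same remainder $-Q$ in every multipole.

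**Theorem 2.** *Consider a black hole with nonconstant scalaron. Suppose that $R'$ has $N<\infty$ zeros in the exterior.*

*(i) If $N=0$, every growing mode, of any multipole and parity, has*

$$\sigma<\kappa=2\pi T .$$

*(ii) In general, each harmonic $Y_{\ell m}$ has at most $N$ independent modes with $\sigma\ge\kappa$.*

*(iii) If $N=0$ and there is a cosmological horizon, then $\kappa_\Lambda<\lambda_g<\kappa$.*

*(iv) In (i), $\kappa$ cannot be replaced by $c\kappa$ with any model-independent $c<1$.*

*Proof.* The odd-parity sector of (2) has no growing modes for any potential [13, Sec. 4.3].

The zeros of $R'$ are those of $\phi'$. They are simple: $\phi'=\phi''=0$ would give $V_\phi=0$, and $\phi$ would be constant by uniqueness. They are the only singularities of $S$, and they occur in $S_{11}$. By (10), $G=Q-LB<\kappa^2$. Lemma 1(a) now proves (i) and (ii).

For (iii), note that $w^2dx=r^2\phi'^2d\rho/r'^2$ is integrable, and that the radial potential (A12) vanishes at both horizons. Lemma 1(b) gives

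$$\lambda_g^2\ge\frac{\int Q\,(r\phi'/r')^2d\rho}{\int(r\phi'/r')^2d\rho}>\kappa_\Lambda^2 .\tag{13}$$

For (iv), take

$$r^2=\rho^2-1,\qquad\phi'=r^{-2},\qquad B=\epsilon^2-2\int_2^\rho\frac{\bar\rho-2}{r(\bar\rho)^4}\,d\bar\rho .$$

The first two equations in (7) hold. The third defines $V$, which is a function of $\phi$ because $\phi$ is monotone. The horizons lie at $\rho=2\mp3\epsilon+O(\epsilon^2)$, and their surface gravities are $|\rho-2|/r^2$. Thus $\kappa_\Lambda/\kappa\to1$, and (iii) gives $\lambda_g/\kappa\to1$.

It remains to check that $V$ comes from a function $f$. At $\epsilon=0$ and $\rho=2$ we have $A=A'=0$ and $A''=-2/r^2$. The field equations then give $V=1/(2r^2)$, $V_\phi=0$ and $V_{\phi\phi}=-4V$. By (3), $dR/d\phi=-8FV/\sqrt3\neq0$. For small $\epsilon$, therefore, $R$ is a valid coordinate on a neighbourhood of the static region. The function $f=RF-4F^2V$ is smooth there, with $f_R=F>0$ and $f_{RR}<0$. ∎

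The constant is also optimal among asymptotically flat solutions of (2). For $0<c<2M$ and $z=\rho-c$, take

$$\phi=-\frac\epsilon z,\qquad r=z\Big(\cos\frac\epsilon z+\frac c\epsilon\sin\frac\epsilon z\Big),\qquad B=2\int_\rho^\infty\frac{\bar\rho-3M}{r(\bar\rho)^4}\,d\bar\rho,$$

and define $V$ by (7). Here $w\sim1/\rho$ is square integrable and $U\to0$ at infinity, so the first inequality in (13) holds. As $\epsilon\to0$, the metric tends to the Schwarzschild metric and the weight becomes proportional to $\rho^2/(\rho-c)^4$. As $c\uparrow2M$, this weight concentrates at the horizon, so $\lambda_g/\kappa\to1$.

The limiting rate $1/(2r_+)$ is twice the value proposed in [12]. The assumptions differ, since asymptotically flat scalar hair requires negative energy density somewhere [17].

## 4. The geodesic instability

**Theorem 3.** *Every black hole, with or without hair, has exactly one photon sphere. Its Lyapunov exponent equals its angular velocity $\Omega_C$, and*

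$$\lambda_C=\sqrt{Q(\rho_C)}<\kappa .$$

*If there is a cosmological horizon, then also $\lambda_C>\kappa_\Lambda$.*

*Proof.* A ray of energy $E$ and angular momentum $J$ obeys $(dx/dt)^2=1-(J/E)^2B$. Circular rays lie at the critical points of $B$, and by (9) the only one is $\rho_C$. There $\Omega_C^2=B$ and $B''=-2/r^4$, so

$$\lambda_C^2=-\frac{A^2B''}{2B}=B(\rho_C)=Q(\rho_C).$$

The inequalities follow from (10). ∎

The identity $\lambda_C=\Omega_C$ is the case of equality in a bound of [4]. The comparison with the horizon comes from $Q$.

We next examine (1). The Nariai perturbation used in [9] is homogeneous, and linear theory fails once it has grown to order one. We therefore consider the exact solutions with the same symmetry,

$$d\tilde s^2=r(\tau)^2\big(-d\tau^2+y(\tau)^2d\xi^2+d\Omega^2\big),\qquad\phi=\phi(\tau).$$

The Jordan-frame radius is $r_J=r/\sqrt F$, the cosmic time is $t=\int r_J\,d\tau$, and the Wald entropy of the spheres is $\pi r^2$. With $v=\dot y/y$ and $h=\dot r/r$, where a dot is $d/d\tau$, the Einstein equations read

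$$\dot v=1-v^2-2hv,\qquad\dot h=h^2+hv-\dot\phi^2,\qquad2r^2V=1+\dot h+hv+2h^2.\tag{14}$$

The Nariai solution has $h=0$ and $y=\cosh\tau$. We accordingly assume $y(0)=1$ and $0\le v(0)\le1$.

Great circles at constant $\xi$ are exact photon orbits, and $\tau$ is their orbital angle. A ray with conserved momentum $p_\xi$ obeys $\dot\xi=p_\xi y^{-2}(J^2+p_\xi^2/y^2)^{-1/2}$. Its linearized separation from a circular orbit, in units of the orbital radius, is thus

$$\Delta(\tau)=y(\tau)\Big(\delta\xi_0+\frac{\delta p_\xi}J\int_0^\tau\frac{d\bar\tau}{y^2}\Big).\tag{15}$$

**Theorem 4.** *(i) If $\dot r<0$ at some time, the solution ends after a finite orbital angle. As long as $\dot r\ge0$,*

$$|\Delta|\le\Big(|\delta\xi_0|+\frac{|\delta p_\xi|}J\Big)\exp\int_0^t\frac{d\bar t}{r_J}.\tag{16}$$

*In particular, if the photon orbits forever and $r_J\ge r_J(0)$, then $\Delta=O(e^{t/r_J(0)})$.*

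*(ii) There are a model with $f_R,f_{RR}>0$ and an exact solution for which, as $t\to\infty$,*

$$r_J\sim c_1e^{-\lambda t},\qquad\ln|\Delta|\sim c_2e^{\lambda t},$$

*with positive constants $c_1,c_2,\lambda$.*

*Proof.* (i) With $u=1/r$, the first two equations in (14) become

$$\frac d{d\tau}\frac{\dot y}{u^2}=\frac y{u^2}>0,\qquad\frac d{d\tau}\frac{\dot u}y=\frac{u\dot\phi^2}y\ge0 .$$

Hence $\dot y>0$ for $\tau>0$. Suppose that $\dot u>0$ at some $\tau_0$, which we may take positive. From then on, $\dot y\ge k_1u^2$ and $\dot u/y\ge k_2$, with $k_1,k_2>0$. It follows that $\ddot u\ge(\dot u/y)\dot y\ge k_1k_2u^2$, so the solution cannot exist for all $\tau$.

While $h\ge0$, (14) gives $\dot v\le1-v^2$, so $0\le v\le1$. Then $y\ge1$ and $y(\tau)\le e^{\tau-\bar\tau}y(\bar\tau)$ for $\bar\tau\le\tau$. Inserting these bounds in (15) proves (16).

(ii) For large $\tau$, prescribe $v=1-3/\tau^2$. Define $h$, $\dot\phi>0$ and $V$ successively by (14); the initial time can be shifted to any large value. We obtain

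$$h=3\tau^{-2}+O(\tau^{-3}),\qquad\dot\phi=\sqrt3\,\tau^{-1}+O(\tau^{-2}).$$

The scalar equation follows from the Bianchi identity. The quantities $r$, $V$ and $F/\tau^2$ are analytic in $1/\tau$ with positive limits, and $V_\phi=\dot V/\dot\phi\to0$. By (3), $R/\tau^2$ is also analytic with a positive limit.

Thus $F$ and $R$ both increase for large $\tau$, and $f=RF-4F^2V$ has $f_R=F>0$ and $f_{RR}>0$. Finally, $r_J=(\lambda\tau)^{-1}(1+O(1/\tau))$ for some $\lambda>0$. Hence $\lambda t=\ln\tau+\text{const}+o(1)$, while $\ln y=\tau+O(1)$. Taking $\delta p_\xi=0$ in (15) completes the proof. ∎

In cosmic time, $1/r_J$ is the surface gravity of a Nariai solution of radius $r_J$. Equation (16) is therefore a time-dependent chaos bound. A double exponential is possible when the radius shrinks and this temperature scale rises, but not on an antievaporating solution with a persistent photon orbit.

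## 5. The quasi-normal modes and the black hole shadow

At fixed radius, (11) and (12) give $U=LB\,\mathbb 1+O(1)$ for large $\ell$. In the leading WKB approximation [18], the fundamental photon-sphere modes therefore have

$$\omega\simeq\Omega_C\big(\ell+\tfrac12\big)-\tfrac i2\lambda_C .$$

By Theorem 3 their quality factor is that of Schwarzschild, for every $f$. They also satisfy $|\operatorname{Im}\omega|<\pi T$, the relaxation bound proposed in [19].

For an asymptotically flat black hole, the shadow radius is $b_C=1/\Omega_C$. Theorem 3 gives the exact inequality

$$b_C>\frac1{2\pi T}.$$

Successive photon rings are demagnified asymptotically by $e^{-\pi\lambda_C/\Omega_C}=e^{-\pi}$. This ratio cannot distinguish a static spherical vacuum $f(R)$ black hole from a Schwarzschild one.

## 6. Perspectives and conclusions

We have shown that $2\pi T$ bounds the photon-sphere exponent of static spherical vacuum black holes in $f(R)$ gravity. When the hair is monotone, it is also the optimal bound on all their growing modes. A violation by the metric requires a critical point of the curvature profile. For Schwarzschild–de Sitter black holes it occurs precisely in the models with $-1<\alpha<0$, so the violation suggested in [9] needs $f_{RR}<0$. Double-exponential divergence of orbits does exist, and our example is evaporating.

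We have not treated rotation, matter sources or inhomogeneous nonlinear evolution. It would be interesting to know whether an analogue of $Q$ exists in those cases.

## Appendix A: The factorized master equations

Put $b=\sqrt B$, $\beta=B'/B$ and $W=\sigma^2+LB-Q$. Equations (7)–(10) give

$$s'=-\phi'^2-s^2,\qquad n=r^2A\beta,\qquad\frac{A'}A=\beta+2s,\qquad\frac{\beta'}2+\frac{\beta^2}4=-\frac Q{A^2}-2s\beta,$$

$$W'=\frac{nD}{r^4},\qquad D'=-n\phi'^2-s(sn+2).$$

We work where $\phi'\neq0$ and extend across its zeros at the end.

**The field equations.** For $\ell\ge2$, in Regge–Wheeler gauge, the trace-free angular equation lets us write

$$\delta\tilde g=e^{\sigma t}Y_{\ell m}\Big[H\Big(A\,dt^2+\frac{d\rho^2}A\Big)+\frac{2\sigma a}A\,dt\,d\rho+r^2K\,d\Omega^2\Big],\qquad\delta\phi=p\,e^{\sigma t}Y_{\ell m}.$$

For $\ell=1$ this form is a gauge choice. The $t\theta$, $\rho\theta$, $t\rho$ and $\rho\rho$ Einstein equations are

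$$a'=H+K,\tag{A1}$$

$$H'-K'+\frac{A'}AH-\frac{\sigma^2a}{A^2}=4\phi'p,\tag{A2}$$

$$K'-\frac\beta2K-sH-\frac{La}{2r^2A}=-2\phi'p,\tag{A3}$$

$$\begin{aligned}2A\phi'p'-2V_\phi p={}&\Big(A\phi'^2-A's-As^2+\frac L{2r^2}\Big)H+\frac{A'}2K'\\&+As\Big(K'-H'+\frac{2\sigma^2a}{A^2}\Big)-\Big(\frac{L-2}{2r^2}+\frac{\sigma^2}A\Big)K.\end{aligned}\tag{A4}$$

**First change of variables.** Define

$$C=ba,\qquad X=\frac{rK-r'a}b,\qquad\eta=\frac p{\phi'},\qquad\zeta=\frac{\eta-a/2}{\sqrt A}.$$

Equations (A1) and (A3) give

$$X'=\frac{rDC}{2A^2}-2r^2\phi'^2\zeta.\tag{A5}$$

Adding twice (A3) to (A2) gives $a''+\beta(a'-2K)=(\sigma^2+LB)a/A^2$, that is,

$$C''=\frac{WC}{A^2}+\frac{2nX}{r^5}.\tag{A6}$$

Eliminate $H'$ and $K'$ from (A4) with (A2) and (A3), and $V_\phi$ with the scalar equation. The result is

$$2A\phi'^2\Big(\eta'-\frac{A'\eta}{2A}-\frac H2\Big)=\frac{Da'}{2r^2}-\frac{WK}A+\Big(\frac{A'L}{4r^2A}+\frac{s\sigma^2}A\Big)a .$$

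Substituting $K=bX/r+sa$ and multiplying by $r^3b$, we obtain

$$2r^2A^2\phi'^2\Big(\zeta'+\frac X{2r^2}-\frac{nC}{4rA^2}\Big)=\Pi\equiv\frac r2\big[DC'-(L-2)sC\big]-WX.\tag{A7}$$

Differentiate the definition of $\Pi$ using (A5) and (A6). The terms in $WC$ and in $X$ cancel, leaving

$$\Pi'=r^2\phi'^2\Big[2W\zeta-\frac{nC'-(L-2)C}{2r}\Big].\tag{A8}$$

**Second change of variables.** Put $Z=X/D$ and $\mu=\zeta-nZ/(2r^2)$. Using $D^2-2D(1+sn)+sn(sn+2)=j^2$, equations (A5), (A7) and (A8) become

$$\begin{aligned}
\mu'&=\frac{n\phi'^2}D\,\mu-\frac{j^2Z}{2r^2D}+\frac\Pi{2r^2A^2\phi'^2},\\
Z'&=\frac{s(sn+2)}D\,Z-\frac{2r^2\phi'^2}D\,\mu+\frac{rC}{2A^2},\\
\Pi'&=-\frac{n\phi'^2}D\,\Pi+\frac{j^2r\phi'^2}{2D}\,C+2r^2\phi'^2W\mu,\\
C'&=\frac{(L-2)s}D\,C+\frac{2\Pi}{rD}+\frac{2WZ}r .
\end{aligned}\tag{A9}$$

Finally, set

$$\psi=\Big(w_0\mu,\ \frac{jbZ}2\Big),\qquad\varpi=\Big(\frac\Pi{2w_0},\ \frac{jC}{4rb}\Big).$$

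With $S$ as in (12), the first two lines of (A9) are $(\partial_x-S)\psi=\varpi$. The last two are $(\partial_x+S)\varpi=W\psi$. Therefore

$$\psi_{xx}-(S_x+S^2)\psi=(\sigma^2+LB-Q)\psi,$$

which is (4) with the potential (11).

For $\ell\ge2$, $\psi=0$ forces $\mu=Z=\Pi=C=0$, so the perturbation vanishes.

For $\ell=1$ we have $j=0$, and $\psi_1$ decouples. The solutions of (A9) with $\psi_1=0$ form a two-dimensional space. The residual gauge transformations are generated by $\xi_a=-r^2\partial_a\chi\,Y_{1m}$ in the $(t,\rho)$ plane and $\xi_I=r^2\chi\,\partial_IY_{1m}$ on the sphere. Here $\chi\propto e^{\sigma t}$ solves the second-order equation $\nabla^a(r^2\nabla_a\chi)=0$. They give $\psi_1=0$ and $Z=-r\chi/b$, so they fill that space.

**Regularity.** In the original variables,

$$\psi_1=r\Big(p-\frac{\phi'a}2\Big)-\frac{n\phi'(rK-r'a)}{2D},\qquad\psi_2=\frac{j(rK-r'a)}{2D},\tag{A10}$$

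and both are smooth at the zeros of $\phi'$. Differentiating the scalar equation and using (7) and (8), we find

$$\frac{(w_0)_{xx}}{w_0}=\frac{r_{xx}}r+AV_{\phi\phi}+3A^2\phi'^2+Q.\tag{A11}$$

Every other occurrence of $w_0'/w_0$ in (11) is multiplied by $\phi'$. Hence $U$ is smooth, and (4) holds across the zeros by continuity.

**The radial sector.** In the gauge $\delta r=0$, the variable $\psi=r\,\delta\phi$ determines the perturbation and obeys (4) with the known potential [20]

$$U=\frac{r_{xx}}r+A\Big[V_{\phi\phi}+\frac{4\phi'V_\phi}s-\frac{2\phi'^2}{s^2}\Big(\frac1{r^2}-2V\Big)\Big].\tag{A12}$$

For $w=w_0/r'$ we have $S=(w_0)_x/w_0+q$, where $q=A\phi'^2/s$. The scalar equation gives

$$S_x+S^2=\frac{(w_0)_{xx}}{w_0}+q\Big(\frac{4V_\phi}{\phi'}-2A'-5As+2q\Big).$$

By (A11) and (8), $S_x+S^2-Q$ equals (A12). This completes the proof of Proposition 1. ∎

Two checks are available. On the Schwarzschild background, $U_{22}$ is the Zerilli potential. In general, (11) gives

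$$U_{12}=\frac{2jA}{D^2}\Big[A\phi'\big(ns^2-n\phi'^2+2(L-1)s\big)-DV_\phi\Big],$$

which agrees with the coupling obtained by a different method in Eq. (3.14) of [13].
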